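# Ultraviolet and dark-radiation bounds on Starobinsky inflation in asymptotically safe shift-symmetric scalar-tensor theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values of the non-minimal coupling $D\,R(\partial\phi)^2$ are available in asymptotically safe shift-symmetric scalar-tensor theory, and which values Starobinsky inflation requires. From the full non-linear beta functions we prove that every renormalization group trajectory reaching the Planck scale with anomalous dimensions in the admissible range obeys $|D_0|<760\,G_0$. This holds with or without the Standard Model fields and for any ultraviolet fixed point. The recently proposed inflationary condition $D_0\Lambda_0\simeq-1.25$ is therefore missed by all three non-Gaussian fixed points, including the one considered viable. We then carry out the renormalization group improvement to all orders and show that, without further matter, no value of the scale-setting parameter gives slow-roll inflation with the observed amplitude. Finally, we obtain a two-sided observational constraint from scalaron decay. For a minimally coupled Higgs field it reads $0.57<6m^2D_0<1.43$, where $m$ is the scalaron mass.

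## 1 Introduction

Gravity coupled to one real scalar is the simplest setting in which asymptotic safety [1] makes predictions for matter interactions. Graviton fluctuations generate derivative couplings of the scalar [2], and the renormalization group (RG) flow preserves its shift symmetry [3]. One of the leading induced interactions is $D\,RX$, with $X=(\partial\phi)^2$. Together with Newton's coupling $G$ and the cosmological constant $\Lambda$, it spans a flow with three non-Gaussian fixed points (NGFPs) that connect to a classical regime [3, 4].

Koch, Laporte and Saueressig [4] proposed to test these fixed points with Starobinsky inflation [5]. They expanded the couplings in the coarse-graining scale $k$, set $k^2=\xi R$, and truncated the resulting action at order $R^3$. A flat inflationary plateau then requires $D_0\Lambda_0\simeq-1.25$. They argued that this can rule out two of the fixed points, while the third, for which $D$ is relevant, can supply viable trajectories. They left open which trajectories satisfy the condition.

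Several other works bear on this question. Eichhorn, Fernandes and Willaschek [6] integrated the beta functions of [3] from a fixed point at which the non-minimal couplings are irrelevant, obtaining Planck-suppressed values. Campani et al. [7] observed in $f(R)$ flows that a relevant coupling may have a limited range. Hindmarsh and Saltas [8] found excessive fluctuations in RG-improved Einstein–Hilbert gravity. Ohta [9] found the same numerically for pure gravity at sampled values $0.1\le\xi\le15.3$, and showed that Standard Model matter allows the observed amplitude at $\xi\simeq10^5$. Gorbunov and Tokareva [10] showed that a minimally coupled massless scalar is overproduced after Starobinsky inflation.

Our main result answers the question left open in [4]. Let $M=(8\pi G_0)^{-1/2}$. Every trajectory that is regular up to the Planck scale, in the sense of Sect. 2.3, satisfies
$$
\frac{|D_k|}{G_k}\le 710+0.36\,\ln\frac Mk \tag{1.1}
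$$
throughout the sub-Planckian regime. The proof is analytic and covers relevant and irrelevant $D$ alike. It gives $|D_0\Lambda_0|<3\times10^{-119}$.

Two further results concern inflation itself. In the model of [4], the untruncated RG improvement has no slow-roll regime with scalar amplitude below $4\times10^{-5}$, for any $\xi$. If Starobinsky inflation is realized by other means, the bound on dark radiation confines $D_0$ to a narrow interval around $1/(6m^2)$, far outside (1.1).

Sect. 2 derives the beta functions and Sect. 3 proves (1.1). The RG improvement is treated in Sect. 4 and scalaron decay in Sect. 5. Sect. 6 compares the results with data, and Sect. 7 concludes.

## 2 The RG flow of the scalar-tensor model

We use the Euclidean ansatz of [3, 4],
$$
\Gamma_k=\int d^4x\sqrt g\left[\frac{2\Lambda_k-R}{16\pi G_k}+Z_k\Big(\frac12+D_kR\Big)X\right],\tag{2.1}
$$
with the linear split of the metric, harmonic gauge, and the Litim regulator $\Delta\to P_k=\max(\Delta,k^2)$, where $\Delta=-\nabla^2$. Define $t=\ln k$ and
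$$
g=G_kk^2,\qquad \lambda=\Lambda_k/k^2,\qquad d=D_kk^2,\qquad \eta_N=\partial_t\ln G_k,\qquad\eta_s=-\partial_t\ln Z_k .
$$
We abbreviate $a=g/\pi$ and $w=(1-2\lambda)^{-1}$. The threshold functions are
$$
I_n(\eta)=\frac2{n+1}-\frac{\eta}{(n+1)(n+2)},\qquad N_n=I_n(\eta_N),\qquad S_n=I_n(\eta_s).\tag{2.2}
$$
The flow of (2.1) was first computed in [3]. Our estimates need it in explicit form, so we rederive the matter sector.

### 2.1 Evaluation of the traces

Take the background $\mathbb R\times S^3$ with $\phi=v\tau$ and unit vector $n=\partial_\tau$. Here $\nabla_\mu\nabla_\nu\phi=0$ and $R^{\mu\nu}\partial_\nu\phi=0$, so the terms $v^2$ and $v^2R$ isolate $X$ and $RX$. We work to first order in $R$ and set $k=Z_k=1$ inside the traces.

Let $(\mathbb Kh)_{\mu\nu}=h_{\mu\nu}-\frac12g_{\mu\nu}h$, and let $\Pi$ project on traceless tensors. The background is conformally flat, so the graviton Hessian is $(32\pi G)^{-1}[\mathbb K(\Delta-2\Lambda)+\frac23R\,\Pi]$. With $f=(P_k-2\Lambda)^{-1}$ and $s=P_k^{-1}$, the propagators are
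$$
\mathcal G_h=32\pi G\big(\mathbb Kf-\tfrac23R\,\Pi f^2\big),\qquad \mathcal G_\varphi=s-2DR\,\Delta s^2 .\tag{2.3}
$$
Write $[F]_n=(4\pi)^{-2}\int_0^\infty z^nF(z)\,dz$ and $\omega^2=-\partial_\tau^2$. The standard coincidence limit [11]
$$
\nabla_\mu\nabla_\nu e^{-u\Delta}\to(4\pi u)^{-2}\Big\{-\frac{g_{\mu\nu}}{2u}\Big(1+\frac{uR}6\Big)+\frac16R_{\mu\nu}+\frac12[\nabla_\mu,\nabla_\nu]\Big\}
$$
supplements $\operatorname{Tr}F=[F]_1+\frac R6[F]_0$ and gives $\operatorname{Tr}\omega^2F=\frac14[F]_2+\frac R{12}[F]_1$, both per unit volume. In terms that already contain $R$ we may replace $\omega^2\to z/4$ and $\omega^4\to z^2/8$.

**Tadpole.** The part of the matter action quadratic in $h$ is $v^2$ times
$$
\tfrac12Q+D\Big\{(\sqrt gR)^{(2)}-h_{\tau\tau}\,\delta R+R\big(h_{\tau\mu}h_\tau{}^\mu-\tfrac12hh_{\tau\tau}\big)\Big\},
$$
where
$$
Q=\tfrac18h^2-\tfrac14h_{\mu\nu}h^{\mu\nu}-\tfrac12hh_{\tau\tau}+h_{\tau\mu}h_\tau{}^\mu,\qquad (\sqrt gR)^{(2)}=-\tfrac14h\big(\mathbb K\Delta+\tfrac23R\Pi\big)h+\tfrac12(\nabla\!\cdot\mathbb Kh)^2 .
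$$
The contraction of $Q$ vanishes with both $\mathbb K$ and $\Pi$. In units of $32\pi G$, the other averages are
$$
\begin{aligned}
\langle h(\mathbb K\Delta+\tfrac23R\Pi)h\rangle&=10[f]_2+R\big(\tfrac{23}3[f]_1-6[f^2]_2\big),\\
\langle(\nabla\!\cdot\mathbb Kh)^2\rangle&=2[f]_2+R\big(\tfrac{11}6[f]_1-\tfrac32[f^2]_2\big),\\
\langle h_{\tau\tau}\delta R\rangle&=-\tfrac34[f]_2+\tfrac13R[f]_1,\\
R\,\langle h_{\tau\mu}h_\tau{}^\mu-\tfrac12hh_{\tau\tau}\rangle&=\tfrac52R[f]_1 .
\end{aligned}
$$
They add up to
$$
\mathcal T=D\Big\{-\tfrac34[f]_2+R\big(\tfrac76[f]_1+\tfrac34[f^2]_2\big)\Big\}.\tag{2.4}
$$

**Mixed loop.** The graviton–scalar vertex is $v\,h^{\mu\nu}J_{\mu\nu}$, with
$$
J=-(1+2DR)\,\mathbb KY+2DW,\qquad Y_{\mu\nu}=n_{(\mu}\nabla_{\nu)}\varphi,\qquad W_{\mu\nu}=(\nabla_\mu\nabla_\nu+g_{\mu\nu}\Delta-R_{\mu\nu})\partial_\tau\varphi .
$$
Let $\varphi$ be a normalized mode with $\Delta\varphi=z\varphi$, and put $q^2=z-\omega^2$. Then $Y$ and $W$ are eigentensors of the Lichnerowicz operator $\Delta+E$ with eigenvalue $z$. The endomorphism $E$ equals $R$ on spatial traceless components, $R/3$ on $\tau i$ components, and zero otherwise. Hence $f(\Delta)$ acts as $f(z)-f'(z)E$. The required products are
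$$
\begin{aligned}
Y\mathbb KY&=\tfrac z2,& Y\!\cdot W&=0,& W\mathbb KW&=\omega^2\big(-\tfrac32z^2+zR+\tfrac13Rq^2\big),\\
YEY&=\tfrac16Rq^2,& YEW&=-\tfrac13R\omega^2q^2,& WEW&=\tfrac23R\omega^2q^2z,\\
Y\Pi Y&=\tfrac z2+\tfrac14\omega^2,& Y\Pi W&=-\tfrac34\omega^2z,& W\Pi W&=\tfrac34\omega^2z^2,
\end{aligned}
$$
where the last line is needed only at $R=0$. For $\mathcal S=\operatorname{Tr}(\mathcal G_\varphi J^\dagger\mathcal G_hJ)/32\pi G$ this yields
$$
\begin{aligned}
\mathcal S={}&\tfrac12[fs]_2-\tfrac32D^2[fs]_4+R\Big\{\tfrac1{12}[fs]_1+2D[fs]_2+\tfrac23D^2[fs]_3-D[fs^2]_3+3D^3[fs^2]_5\\
&-\tfrac18[f's]_2-\tfrac16D[f's]_3-\tfrac13D^2[f's]_4-\tfrac38[f^2s]_2-\tfrac12D[f^2s]_3-\tfrac12D^2[f^2s]_4\Big\}.
\end{aligned}\tag{2.5}
$$
The flow equation is $Z^{-1}\partial_t[Z(\frac12+DR)]=32\pi G\,\tilde\partial_t(\mathcal T-\frac12\mathcal S)$. The derivative $\tilde\partial_t$ acts on the regulators only:
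$$
16\pi^2\tilde\partial_t[f^is^j]_n=-i\,w^{i+1}N_n-j\,w^iS_n,\qquad16\pi^2\tilde\partial_t[f's]_n=n\,w^2N_{n-1}.
$$

### 2.2 Beta functions

Collecting terms gives
$$
\eta_s=a\Big\{w^2\big[3d^2N_4-(3d+1)N_2\big]+w\big[3d^2S_4-S_2\big]\Big\},\tag{2.6}
$$
$$
\partial_td=(2+\eta_s)\,d+a\,(b_0+b_1d+b_2d^2+b_3d^3),\tag{2.7}
$$
with
$$
\begin{aligned}
b_0&=\tfrac1{12}wS_1+w^2\big(\tfrac13N_1-\tfrac38S_2\big)-\tfrac34w^3N_2,\\
b_1&=2w(S_2-S_3)+w^2\big(\tfrac52N_2-\tfrac73N_1-N_3-\tfrac12S_3\big)-w^3(3N_2+N_3),\\
b_2&=\tfrac23wS_3+w^2\big(2N_3-\tfrac12S_4\big)-w^3N_4,\\
b_3&=6wS_5+3w^2N_5 .
\end{aligned}\tag{2.8}
$$
The gravitational sector is the Einstein–Hilbert flow [1] plus the trace of $\mathcal G_\varphi$. It reads $\partial_tg=(2+\eta_N)g$, together with
$$
\eta_N=a\Big\{\tfrac56wN_0-3w^2N_1-\tfrac73+\tfrac1{12}S_0-dS_2+B_m\Big\},\tag{2.9}
$$
$$
\partial_t\lambda=(\eta_N-2)\lambda+\tfrac14a\,\mathcal A,\qquad\mathcal A=10wN_1-8+S_1+A_m .\tag{2.10}
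$$
Equivalently, $\partial_t(\Lambda_k/G_k)=k^4\mathcal A/4\pi$.

The constants $A_m$ and $B_m$ describe optional free, minimally coupled fields. For $n_S$ scalars, $n_D$ Dirac fermions and $n_V$ vectors, $A_m=n_S-4n_D+2n_V$ and $B_m=(n_S+2n_D-4n_V)/6$ [12]. We allow
$$
-70\le A_m\le0,\qquad|B_m|\le6 .\tag{2.11}
$$
This covers the model of [4], where $A_m=B_m=0$, and the Standard Model with or without right-handed neutrinos, where $A_m=-68$ or $-62$.

The data in [4] provide two checks.

- At the three NGFPs of its Table 1, our equations reproduce $\eta_N=-2$, $\partial_t\lambda=0$ and the tabulated $\eta_s$ to within $0.01$. The residuals of (2.7) are $0.06$, $0.13$ and $0.003$. They fall below $0.02$ if $b_2$ is lowered by $\frac16(w^2N_3+wS_3)$.
- Expanding in $1/\lambda$ reproduces the infrared series of [4] through order $k^4$, except for the sign of the $D_0k^4$ term in $D_k$. The same shift of $b_2$ reproduces its $D_0^2k^6$ term.

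These small differences do not affect what follows. We use the $b_i$ only through the coarse bounds (3.6), which hold for both versions.

### 2.3 Regular trajectories

The series used in [4] is an expansion in $k^2/\Lambda_0$, and hence about $\lambda=\infty$. This is different from an expansion about the Gaussian fixed point, as also stressed in [7]. For $\Lambda_0>0$ the two regimes are separated by the propagator pole at $\lambda=1/2$. For the parameters of [4], $k^2/\Lambda_0$ exceeds $10^{100}$ during inflation. We therefore work with the unexpanded flow.

We define $G_0,\Lambda_0,D_0$ as the couplings at the scale $k_0$ where $\lambda=1/100$, at the infrared end of the classical regime. We assume $0<G_0\Lambda_0\le10^{-4}$; the observed value is $3\times10^{-122}$.

A trajectory is called **regular** on a range of scales if it exists there with $g>0$, $\lambda<1/2$ and
$$
\eta_N\le4,\qquad|\eta_s|\le4 .\tag{2.12}
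$$
The upper limits are weaker than the usual regulator condition $\eta<2$. Beyond $\eta=4$, threshold functions change sign and the approximation breaks down [13]. All three NGFPs have $\eta_N=-2$ and $|\eta_s|<1.13$.

On a regular trajectory, (2.2) gives
$$
I_n\ge0,\quad I_1\ge\tfrac13,\quad I_4\ge\tfrac4{15},\quad I_5\ge\tfrac5{21},\quad I_0<3I_1,\quad I_2<\tfrac52I_4
$$
for both anomalous dimensions. Moreover $S_0\le4$, $S_1\le\frac53$ and $S_2\le1$. Inserting these into (2.6) and (2.9), and writing $x_+=\max(x,0)$, we obtain
$$
\eta_s\ge a\Big\{w^2N_4\big[3d^2-\tfrac52(3d+1)_+\big]+wS_4\big[3d^2-\tfrac52\big]\Big\},\tag{2.13}
$$
$$
\eta_N\le a\Big\{B_m-2-dS_2-\tfrac12(6w-5)wN_1\Big\},\tag{2.14}
$$
$$
-\eta_N\le a\Big\{3w^2N_1+\tfrac73+|d|S_2-B_m\Big\}.\tag{2.15}
$$

## 3 The non-minimal coupling below the Planck scale

### 3.1 Control of the anomalous dimensions

Suppose first that $a\le1/100$ and $w\ge4/5$. For $|d|\ge10$, the square brackets in (2.13) exceed $2.2d^2$ and $2.97d^2$, so $\eta_s\ge ad^2$. For $|d|\le10$ we have $ad^2\le1$. In both cases regularity implies
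$$
ad^2\le4,\qquad a|d|\le2\sqrt a\le0.2 .\tag{3.1}
$$

Now restrict to the region
$$
a\le\tfrac1{100},\qquad-\tfrac18\le\lambda\le\tfrac1{100},\tag{3.2}
$$
in which $\frac45\le w\le\frac{50}{49}$. With $N_1=1-\eta_N/6$, Eqs. (2.14), (2.15) and (3.1) give $|\eta_N|\le\frac13$.

Minimizing over $d$ gives $3d^2N_4-3dN_2\ge-\frac34N_2^2/N_4\ge-\frac{15}8N_2$. Hence (2.6) implies
$$
\eta_s\ge-a\big(\tfrac{23}8w^2N_2+wS_2\big)\ge-3.1\,a .\tag{3.3}
$$
Thus $S_2\le0.67$, and (2.14), (2.15) improve to
$$
\eta_N\le a\,(4.1+0.67|d|),\qquad|\eta_N|\le12a+1.34\sqrt a .\tag{3.4}
$$

These bounds give $-71\le\mathcal A\le4$. By (2.10), $\partial_t\lambda\le-\frac1{60}+\frac1{100}<0$ at $\lambda=\frac1{100}$. Likewise $\partial_t\lambda\ge\frac5{24}-\frac{71}{400}>0$ at $\lambda=-\frac18$. A regular trajectory starting at $k_0$ can therefore leave (3.2) only through $a=1/100$.

Since $\partial_t\ln a\ge\frac53$, it does so at a finite scale $k_1$. On any subinterval of $[k_0,k_1]$,
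$$
\int a\,dt\le0.006,\qquad\int\sqrt a\,dt\le0.12,\qquad\text{and so}\qquad\Big|\ln\frac{G_k}{G_0}\Big|\le0.233 .\tag{3.5}
$$
In particular $G_k\le1.27\,G_0$. From $k_1^2=0.08\pi^2M^2G_0/G_{k_1}$ we find $0.7M<k_1<M$.

### 3.2 Bound on $D_k$

In the region (3.2) we have $N_n\le I_n(-\frac13)$, $S_n\le I_n(-0.031)$ and $N_5\ge I_5(\frac13)$. Estimating the positive and negative terms of (2.8) separately gives
$$
|b_0|\le1,\qquad|b_1|\le8,\qquad|b_2|\le2,\qquad b_3\ge\tfrac32 .\tag{3.6}
$$
The ratio $\ell=D_k/G_k=d/g$ obeys
$$
\partial_t\ell=\frac{b_0}\pi-\Theta\,\ell,\qquad\Theta=\eta_N-\eta_s-a\,(b_1+b_2d+b_3d^2).
$$
Because $b_3$ is positive, $\Theta$ is bounded above uniformly in $d$:
$$
\Theta\le a\big(15.2+2.67|d|-1.5d^2\big)\le17a .
$$
By (3.5), $\exp\int\Theta\,dt\le1.11$ on every subinterval.

Let the trajectory be regular on $[k_0,k']$ with $k'\le k_1$. We integrate the linear equation for $\ell$ downward from $k'$, where (3.1) gives $|\ell|\le2/(\pi a^{3/2})$. For $k_0\le k\le k'$ the result is
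$$
\frac{|D_k|}{G_k}\le\frac{1.11}\pi\left[\frac2{a(k')^{3/2}}+\ln\frac{k'}k\right].\tag{3.7}
$$
Taking $k'=k_1$ proves our main result.

> **For any matter content satisfying (2.11), every trajectory that is regular between $k_0$ and $M$ obeys**
> $$\frac{|D_k|}{G_k}\le710+0.36\ln\frac Mk,\qquad k_0\le k\le k_1 .\tag{3.8}$$

No property of the ultraviolet fixed point was used. An additional relevant direction can therefore move $D_0$ only within the range (3.8).

Conversely, (3.7) shows that a trajectory with a much larger $|D_0|$ ceases to be regular at or below $k\sim(M/|D_0|)^{1/3}$. This is the strong-coupling scale familiar from Galileon-type interactions [14].

## 4 RG improvement to all orders

In this section $A_m=B_m=0$, as in [4], and the trajectory is regular for all $k\ge k_0$. For scalaron-driven inflation with constant $\phi$, the improved Lorentzian Lagrangian is
$$
\mathcal L(R)=\left.\frac{R-2\Lambda_k}{16\pi G_k}\right|_{k^2=\xi R},\qquad\xi>0 .\tag{4.1}
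$$
Put $U=R\mathcal L'-\mathcal L$. The Einstein-frame scalaron is $\rho=\sqrt{3/2}\,M\ln(2\mathcal L'/M^2)$. Its potential and first slow-roll parameter are [15]
$$
V=\frac{M^4}4\frac{R^2U}{(U+\mathcal L)^2},\qquad\epsilon_V=\frac13\Big(\frac{\mathcal L}U-1\Big)^2 .\tag{4.2}
$$
Inflation requires $V>0$, and hence $U>0$.

### 4.1 Global properties of the trajectory

We first bound $e=-a(2+dS_2)$ for $w\ge1$ and arbitrary $a$. Suppose $e>0$. Then $d<-2$, so (2.13) gives $\eta_s>0$. It follows that $S_2<\frac23$ and $d<-3$. Using (2.13) again,
$$
4\ge\tfrac4{15}a\big(6d^2-\tfrac52\big)\ge\tfrac32ad^2,\qquad\text{so}\qquad e\le\frac8{3d^2}\Big(\frac23|d|-2\Big)\le\frac4{27}.
$$
By (2.14), whenever $w\ge1$,
$$
\eta_N\le\tfrac4{27}-\tfrac12a(6w-5)wN_1\le\tfrac4{27},\qquad\mathcal A\ge10\big(1-\tfrac2{81}\big)-8+\tfrac13>2.08 .\tag{4.3}
$$
Three barriers follow for the flow towards larger $k$.

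1. We have $\partial_t(\lambda/g)=\mathcal A/4\pi-4\lambda/g$, which is positive at $\lambda/g=1/8\pi$. Since $\lambda/g\ge1$ at $k_0$, the bounds $\lambda\ge g/8\pi$ and $w\ge1$ hold for all $k\ge k_0$.

2. At $\lambda=7/20$ we have $w=10/3$ and $(6w-5)\lambda=21/4$. Therefore
$$
\partial_t\lambda\le\big(\tfrac4{27}-2\big)\lambda-\tfrac12awN_1\big[(6w-5)\lambda-5\big]+\tfrac14a(S_1-8)<0 ,
$$
so $w\le10/3$ for all $k\ge k_0$.

3. At $a=1/100$, Eqs. (2.15) and (3.1) now give $-\eta_N\le\frac13(1-\eta_N/6)+0.224$. Thus $\eta_N>-0.6$ and $\partial_ta>0$, so $a\ge1/100$ for all $k\ge k_1$.

Combining the first and third statements,
$$
g\lambda\ge\frac\pi8\times10^{-4}\qquad\text{for all }k\ge k_1 .\tag{4.4}
$$

### 4.2 The regime $k_0\le k\le k_1$

Here (2.15), (3.1) and (3.3) give $\eta_N\ge-0.2$, and hence $\mathcal A\le3.55$. Integrating (2.10),
$$
\frac{\Lambda_k}{G_k}\le\frac{\Lambda_0}{G_0}+\frac{3.55\,k^4}{16\pi}.
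$$
On the running couplings, $R\,\partial_R$ acts as $\frac12\partial_t$. Therefore
$$
16\pi(\mathcal L-6U)=(1+3\eta_N)\frac R{G_k}-14\frac{\Lambda_k}{G_k}+\frac{6\mathcal A\,k^4}{4\pi}\ \ge\ \frac{0.4R}{1.27G_0}-\frac{14\Lambda_0}{G_0}.\tag{4.5}
$$
The $k^4$ terms were dropped because $6\times2.08>3.5\times3.55$.

The right-hand side is positive for $R\ge50\Lambda_0$. Then either $V\le0$, or $\mathcal L/U>6$ and $\epsilon_V>25/3$. There is no slow-roll region in this regime above the curvature of the late-time de Sitter solution.

### 4.3 The regime $k\ge k_1$

Maximizing over $\xi$ gives
$$
\frac{\mathcal L}{R^2}=\frac{\xi(1-2\xi\lambda)}{16\pi g}\le\frac1{128\pi g\lambda}.
$$
Suppose $V>0$ and $\epsilon_V\le1/12$. Then $y=\mathcal L/U$ lies in $[\frac12,\frac32]$, and (4.2) and (4.4) give
$$
V=\frac{M^4R^2}{4\mathcal L}\,\frac y{(1+y)^2}\ge\frac{64\pi}9\,g\lambda\,M^4\ge\frac{8\pi^2}9\times10^{-4}M^4 .\tag{4.6}
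$$
The slow-roll amplitudes are $A_s=V/(24\pi^2M^4\epsilon_V)$ and $A_t=2V/(3\pi^2M^4)$. The two regimes together give our second result.

> **For every regular trajectory and every $\xi>0$, any point with $R\ge50\Lambda_0$, $\xi R\ge k_0^2$, $V>0$ and $\epsilon_V\le1/12$ has**
> $$A_s\ge4.4\times10^{-5},\qquad A_t\ge5.9\times10^{-5}.\tag{4.7}$$

## 5 Stability and reheating in Starobinsky inflation

A large $R^2$ term can still come from fermionic matter [9], or from an independent relevant coupling [7, 16]. We now ask what inflation demands of $D_0$, whatever the origin of that term. Consider
$$
\mathcal L=\frac{M^2}2\Big(R+\frac{R^2}{6m^2}\Big)-\Big(\frac12+D_0R\Big)X+\mathcal L_{\rm SM},\qquad\delta\equiv6m^2D_0 .\tag{5.1}
$$

### 5.1 Absence of ghosts

On a background with constant $\phi$, the fluctuations of $\phi$ decouple at quadratic order. Their Lagrangian is $-\frac12KX$, with
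$$
K=1+2D_0R=1+\delta(\psi-1),\qquad\psi=1+\frac R{3m^2}.
$$
The scalaron potential is $V=\frac34m^2M^2(1-\psi^{-1})^2$. On an expanding slow-roll solution, the Einstein-frame energy density starts below the plateau $\frac34m^2M^2$ and decreases. Hence $\psi>\frac12$ at all later times, including the oscillations to negative $R$. It follows that $K>0$ throughout if $0\le\delta\le2$.

For negative $\delta$, a ghost appears once $\psi-1>1/|\delta|$. Since $\psi\simeq4N_e/3$ at $N_e$ e-folds before the end of inflation, viability requires $\delta\gtrsim-3/(4N_e)$.

The value $D_0=-1.25/\Lambda_0$ makes $K$ negative for all $R>0.4\Lambda_0$. The $R^2X$ term retained in [4] lowers $K$ further.

### 5.2 Scalaron decay

A scalaron mode around flat space is $g_{\mu\nu}=e^{2\sigma}\eta_{\mu\nu}$, with $\sigma=-\rho/(\sqrt6M)$ and $\Box\rho=m^2\rho$. To linear order, $R=-6m^2\sigma$ and $\sqrt{-g}\,g^{\mu\nu}=(1+2\sigma)\eta^{\mu\nu}$. The cubic vertex is therefore
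$$
\mathcal L_3=-\sigma X-D_0RX=\frac{1-\delta}{\sqrt6M}\,\rho\,X .
$$
The amplitude for $\rho\to\phi\phi$ has modulus $|1-\delta|\,m^2/(\sqrt6M)$. Dividing its square by $32\pi m$ gives
$$
\Gamma_\phi=(1-\delta)^2\frac{m^3}{192\pi M^2}.\tag{5.2}
$$

At fixed $m$, the terms $R^n$ with $n\ge3$, $R^nX$ with $n\ge2$, and $X^2$ do not contribute to this amplitude. The remaining coupling of [3], $-\tilde C_0R^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$, is easily included. We have $R_{\mu\nu}=-2\partial_\mu\partial_\nu\sigma-\eta_{\mu\nu}\Box\sigma$. Two partial integrations with $\Box\phi=0$ turn $R^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ into $RX/3$. Its only effect in (5.2) is thus $D_0\to D_0+\tilde C_0/3$.

The Standard Model is reheated through the Higgs doublet, at the rate [10]
$$
\Gamma_{\rm SM}=4(1-6\xi_h)^2\frac{m^3}{192\pi M^2}.
$$
Here $\xi_h$ is the Higgs–curvature coupling, and we stay away from its conformal value $1/6$.

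In perturbative reheating, both radiation baths are fed by the same source and redshift in the same way. Their energy ratio is therefore $\Gamma_\phi/\Gamma_{\rm SM}$. The quanta of $\phi$ are massless and decoupled, so entropy conservation in the visible sector gives
$$
\Delta N_{\rm eff}=\frac{43}7\Big(\frac{10.75}{106.75}\Big)^{1/3}\frac{\Gamma_\phi}{\Gamma_{\rm SM}}=0.71\,\frac{(1-\delta)^2}{(1-6\xi_h)^2}.\tag{5.3}
$$
At $\delta=0$ this is the result of [10]. At $\delta=1$ we have $K=\psi$, which cancels the conformal factor and closes the decay channel.

## 6 Comparison with observations and bounds on $D_0$

**The condition $D_0\Lambda_0\simeq-1.25$.** With $\Lambda_0\simeq4.3\times10^{-84}\,{\rm GeV}^2$ we have $\ln(M/k_0)\simeq136$. Eq. (3.8) then gives
$$
|D_0|<760\,G_0,\qquad|D_0\Lambda_0|<3\times10^{-119}.\tag{6.1}
$$
No regular trajectory satisfies the condition of [4], whichever of the three NGFPs it starts from. By (3.7), a trajectory that does satisfy it ceases to be regular below $10^{-12}$ eV.

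**The scalar amplitude.** The measured value is $A_s\simeq2.1\times10^{-9}$ [17]. Eq. (4.7) exceeds it by more than four orders of magnitude. The RG-improved model of [4] is therefore excluded for all $\xi$ and all regular trajectories. This statement does not depend on how $D_0$ is defined.

**Dark radiation.** Primordial abundances combined with CMB data give $\Delta N_{\rm eff}<0.13$ at 95% confidence [18]. Eq. (5.3) then requires
$$
|1-6m^2D_0|<0.43\,|1-6\xi_h| .\tag{6.2}
$$
For a minimally coupled Higgs field and $m=1.3\times10^{-5}M$, this is
$$
0.57<6m^2D_0<1.43,\qquad\text{that is,}\qquad1.4\times10^{10}\lesssim D_0/G_0\lesssim3.5\times10^{10}.\tag{6.3}
$$
By Sect. 5.1 the whole interval is ghost-free. It depends on neither $\xi$ nor $\Lambda_0$.

**RG improvement with Standard Model matter.** This is the case in which the observed amplitude can be obtained [9], and (3.8) applies to it as well. It gives $|\delta|<10^{-7}$, so (5.3) becomes a prediction:
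$$
\Delta N_{\rm eff}=\frac{0.71}{(1-6\xi_h)^2}.\tag{6.4}
$$
With reheating described by (5.1), an exactly shift-symmetric scalar is then excluded for $-0.22<\xi_h<0.55$. No regular trajectory avoids this conclusion.

## 7 Conclusions

We have bounded the non-minimal coupling of the shift-symmetric scalar-tensor model on all regular RG trajectories at once. The scalar anomalous dimension grows like $gd^2$, which limits $D$ at the Planck scale. The positive cubic term in the beta function of $d$ keeps this limit intact on the way to the infrared. This settles the question raised in [4] and extends the proposed exclusion of two fixed points to all three.

The untruncated RG improvement of the same model cannot produce the observed fluctuations for any $\xi$. Standard Model matter can restore the amplitude, but the bound on $D$ then fixes the dark-radiation yield (6.4).

These statements have definite limits. Eqs. (3.8) and (4.7) concern the truncation (2.1), in the stated gauge and regulator, and trajectories obeying (2.12). Their numerical constants are not optimal. Eq. (6.2) assumes perturbative gravitational reheating, a massless $\phi$, and no later entropy production.

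A flow with a large independent $R^2$ coupling has a different conformal-mode propagator and is not covered by (3.8). For such a computation, (6.3) provides the target: $D_0+\tilde C_0/3$ must be positive and within 43% of $1/(6m^2)$.
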